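\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,enumerate}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{definition}{Definition}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\renewcommand{\d}{\mathrm{d}}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bto}{\rightsquigarrow}

\begin{document}

\title[The sharp range for FBSDEs with distributional coefficients]{The sharp range for forward-backward SDEs with distributional coefficients}
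\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the two forward-backward systems of Issoglio and Jing with a coefficient $b\in L^p(0,T;H^{-\beta}_q(\R^d))$. We show that they are well posed for all such $b$, and stable under regularisation, if and only if
$\beta\le\frac12$, $\beta+\frac dq<1$ and $\beta+\frac dq+\frac2p\le1$.
The range contains the scaling-critical exponents with $p<\infty$, with no condition on the size or the divergence of $b$, and the non-linear Feynman-Kac formula holds throughout. At the critical exponents with $p=\infty$ uniqueness fails: in every dimension we construct $b\in L^\infty(0,T;L^d(\R^d))$ for which $\d X=b\,\d t+\d W$ has two weak solutions with different laws. This settles in the negative a borderline case left open by R\"ockner and Zhao.
\end{abstract}
\maketitle

\section{Introduction}\label{sc: intro}

Let $W$ be a $d$-dimensional Brownian motion and let $b$ be a vector field whose components are distributions. We are concerned with two forward-backward stochastic differential equations (FBSDEs) on $[t,T]$, for processes $X,Y,Z$ with values in $\R^d$, $\R^m$ and $\R^{m\times d}$. The first has $b$ in its driver,
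\begin{equation}\label{eq: S1}
\left\{\begin{aligned}
X_s&=x+W_s-W_t,\\
Y_s&=\Phi(X_T)+\int_s^T f(r,X_r,Y_r,Z_r)\,\d r+\int_s^T Z_r b(r,X_r)\,\d r-\int_s^T Z_r\,\d W_r,
\end{aligned}\right.
\end{equation}
and the second has $b$ as its drift,
\begin{equation}\label{eq: S2}
\left\{\begin{aligned}
X_s&=x+\int_t^s b(r,X_r)\,\d r+W_s-W_t,\\
Y_s&=\Phi(X_T)+\int_s^T f(r,X_r,Y_r,Z_r)\,\d r-\int_s^T Z_r\,\d W_r .
\end{aligned}\right.
\end{equation}
With $L^bu=\frac12\Delta u+\nabla u\,b$, both correspond to the semi-linear PDE
\begin{equation}\label{eq: PDE}
\partial_tu+L^bu+f(\cdot,u,\nabla u)=0,\qquad u(T,\cdot)=\Phi .
\end{equation}
Issoglio and Jing \cite{IJ} solved these three equations, and proved the representation $(Y,Z)=(u,\nabla u)(\cdot,X)$, for
\begin{equation}\label{eq: IJ range}
b\in L^\infty(0,T;H^{-\beta}_q),\qquad 0<\beta<\tfrac12,\qquad \tfrac d{1-\beta}<q<\tfrac d\beta .
\end{equation}
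Here we find all the spaces $L^p(0,T;H^{-\beta}_q)$, with $\beta\ge0$, $1<q<\infty$ and $1\le p\le\infty$, in which such a theory exists. The space is called subcritical, critical or supercritical when $\beta+d/q+2/p$ is less than, equal to or greater than $1$.

\vspace{7pt}
\emph{Literature review.}
The classical theory of backward SDEs is due to Pardoux and Peng \cite{PP}. After \cite{IJ}, Issoglio and Russo \cite{IR} gave an intrinsic meaning to the singular integral in \eqref{eq: S1}, for the exponents in \eqref{eq: IJ range}. Becherer, Perkowski, Sun and Villanueva Mariz \cite{BPSV} recently treated \eqref{eq: S2} with a quadratic driver and a drift of H\"older regularity between $-2/3$ and $-1/2$. As in \cite{CC,DD}, their drift comes with an enhancement, which is additional data. Kremp and Perkowski \cite[Theorem 6.7]{KP} showed that in the rough regime the drift alone does not determine the law of the forward process.

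For the forward equation, the range \eqref{eq: IJ range} comes from Flandoli, Issoglio and Russo \cite{FIR}. Zhang and Zhao \cite{ZZ} reached $\beta=1/2$ for subcritical time-independent drifts. Hao and Zhang \cite{HZ} treated subcritical time-dependent drifts, using the Besov space $B^{-1/2}_{q,1}$ when $\beta=1/2$. The critical and supercritical results for distributions that we know of restrict the divergence of the distributional part or the initial law \cite{CHZ,GP,HZ,KV}, or concern measures \cite{K1}. Strong solutions of the forward equation cannot be expected at negative regularity \cite{HR}.

More is known when $b$ is a function, see \cite{K2,KS,RZ}. R\"ockner and Zhao \cite{RZ} proved weak well-posedness in the critical Lebesgue spaces for $d\ge3$. In $L^\infty(0,T;L^d)$ they need an extra condition, such as smallness, continuity in time or zero divergence, and they leave the general case open. Luo and Zhao \cite{LZ} have since found a drift in that space with no strong solution, but its weak solution is unique in law. The examples of non-uniqueness in law in \cite{GG,LR} are supercritical.

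\vspace{7pt}
\emph{Motivation.}
A distribution $b$ usually stands for a family of smooth fields that oscillate or concentrate on small scales. The equations with coefficient $b$ are a useful model when the classical solutions have a limit that does not depend on the family. One would therefore like to know exactly which norms of $b$ guarantee this.

\vspace{7pt}
\emph{Novelty and main results.}
Our main result, Theorem \ref{thm: sharp}, says that the answer is
\begin{equation}\label{eq: range}
\beta\le\frac12,\qquad \beta+\frac dq<1,\qquad \beta+\frac dq+\frac2p\le1 .
\end{equation}
In this range the PDE and both systems have unique solutions, the Feynman-Kac formula holds, and the classical solutions converge along every regularisation of $b$ (Theorems \ref{thm: PDE}, \ref{thm: S1} and \ref{thm: S2}). The terminal condition only has to be bounded and Lipschitz. Outside \eqref{eq: range} there is a drift with two regularisations that give different limits. To our knowledge the critical case with $\beta>0$ is new even for the forward equation. As usual for such drifts, uniqueness holds among the processes along which distributions can be integrated (Definition \ref{def: regular}).

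The positive results use one property of $b$: it multiplies the parabolic Sobolev space of order $\frac12$ into that of order $-\frac12$, with a small norm on small scales. This is a space-time version, without absolute values, of the weak form-boundedness used by Kinzebulatov and Sem\"enov \cite{KS}. Time-independent multipliers of this kind were characterised by Maz'ya and Verbitsky \cite{MV}. We localise the $L^2$ estimate at every point and scale, in the manner of Morrey and Campanato. We need neither a bound on $\nabla u$ nor an invertible Zvonkin transformation.

The second main result, Theorem \ref{thm: example}, gives a function $b\in L^\infty(0,T;L^d)$ for which the backward equation in \eqref{eq: S1} and the forward equation in \eqref{eq: S2} each have two solutions in the classical sense. The drift sends the particle through three smaller copies of itself, and then left or right according to the majority of the three outcomes. A choice made at an arbitrarily small scale therefore survives the noise at all larger scales. Correcting errors by repeated majority is an idea of von Neumann \cite{vN}. The copies act one after another, so only one scale is active at any time and the critical norm stays bounded. The failure for $\beta>1/2$ is the phenomenon found in \cite{KP}, and we only add a short proof in our spaces.

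\vspace{7pt}
\emph{Organization of the paper.}
Section \ref{sc: prelim} contains the function spaces and the assumptions. The PDE is solved in Section \ref{sc: PDE}, system \eqref{eq: S1} in Section \ref{sc: S1} and system \eqref{eq: S2} in Section \ref{sc: S2}. Section \ref{sc: sharp} shows that \eqref{eq: range} is the exact range. Its counterexamples can be read independently of the rest.

\section{Preliminaries}\label{sc: prelim}

We write $P_t$ for the semigroup generated by $\frac12\Delta$, $p_t$ for its kernel, and $H^s_q=(1-\Delta)^{-s/2}L^q(\R^d)$. The gradient $\nabla$ is always spatial. Functions on $[0,T]\times\R^d$ are extended by zero to $\R^{1+d}$. For $\bx=(t,x)$ and $\rho>0$ put
\[
|\bx|=\max(|t|^{1/2},|x|),\qquad \delta_\rho\bx=(\rho^2t,\rho x),\qquad S_{\bx,\rho}h=h(\bx+\delta_\rho\,\cdot\,),
\]
and $Q_\rho=\{|\bx|<\rho\}$. Let $C^{3/4}$ be the space of bounded functions on $\R^{1+d}$ that are $\frac34$-H\"older for this distance. Fix $\chi\in C_c^\infty(Q_2;[0,1])$ with $\chi=1$ on $Q_1$, and standard mollifiers $\varrho_k$ on $\R^{1+d}$.

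For $\lambda>0$ set
\[
\|\phi\|_{s,\lambda}^2=\int(\lambda+|\tau|+|\xi|^2)^{s}\,|\hat\phi(\tau,\xi)|^2\,\d\tau\,\d\xi ,
\]
and let $\HH^s$ be the space with norm $\|\cdot\|_s=\|\cdot\|_{s,1}$. By Plancherel's theorem and homogeneity,
\begin{equation}\label{eq: differences}
\|\phi\|_{1/2}^2\asymp\|\phi\|_{L^2}^2+\int_{Q_1}\|\phi(\cdot+\by)-\phi\|_{L^2}^2\,\frac{\d\by}{|\by|^{d+3}} .
\end{equation}

\begin{definition}
An $\R^d$-valued distribution $b$ on $\R^{1+d}$ belongs to $\cM(\ep,\lambda)$ if
\[
|\langle b,\phi\psi\rangle|\le\ep\,\|\phi\|_{1/2,\lambda}\|\psi\|_{1/2,\lambda}\qquad\text{for all }\phi,\psi\in C_c^\infty(\R^{1+d}).
\]
\end{definition}

For such $b$ the map $v\mapsto vb$ extends continuously from $\HH^{1/2}$ to $\HH^{-1/2}$, and then from $\HH^{1/2}_{loc}$ to $\HH^{-1/2}_{loc}$. This is the product we use. The classes increase with $\lambda$, and a change of variables gives
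\begin{equation}\label{eq: scaling}
b\in\cM(\ep,\lambda)\quad\Longrightarrow\quad\rho\,S_{\bx,\rho}b\in\cM(\ep,\rho^2\lambda).
\end{equation}

\begin{lemma}\label{lm: Sobolev}
Let $0\le\beta\le\frac12$, $1<q<\infty$, $\beta+\frac dq+\frac2p=1$ and $(d,p)\ne(1,\infty)$. Then every $b\in L^p(\R;H^{-\beta}_q)$ belongs to $\cM(C\|b\|_{L^pH^{-\beta}_q},1)$, where $C=C(d,\beta,q)$.
\end{lemma}

\begin{proof}
Let $\theta=d/(q(1-\beta))\in(0,1]$ and
\[
a_1=\theta(\tfrac12-\beta),\qquad a_2=\tfrac\theta2,\qquad \sigma_1=\tfrac12-\beta-a_1,\qquad\sigma_2=\tfrac12-a_2 .
\]
Then $0\le a_i<d/2$, $0\le\sigma_i\le\frac12$, $a_1+a_2=d/q$ and $\sigma_1+\sigma_2=2/p$. Define $1/q_i=\frac12-a_i/d$ and $1/p_i=(1-\sigma_i)/2$, so that $1/q_1+1/q_2=1/q'$ and $1/p_1+1/p_2=1/p'$. Comparing Fourier weights gives $\HH^{1/2}\subset H^{\sigma/2}_2(\R;H_2^{1/2-\sigma})$ for $0\le\sigma\le\frac12$. The Sobolev embeddings in time and in space then give
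\[
\|\phi\|_{L^{p_1}H^\beta_{q_1}}+\|\phi\|_{L^{p_2}L^{q_2}}\le C\|\phi\|_{1/2}.
\]
The Kato-Ponce inequality \cite{GO} states that
\[
\|\phi\psi\|_{H^\beta_{q'}}\le C\big(\|\phi\|_{H^\beta_{q_1}}\|\psi\|_{L^{q_2}}+\|\phi\|_{L^{q_2}}\|\psi\|_{H^\beta_{q_1}}\big).
\]
H\"older's inequality in time yields $\|\phi\psi\|_{L^{p'}H^\beta_{q'}}\le C\|\phi\|_{1/2}\|\psi\|_{1/2}$, and the claim follows by duality.
\end{proof}

Gradients of solutions and right-hand sides will lie in the Banach spaces $\cV\subset\HH^{1/2}_{loc}$ and $\cN\subset\HH^{-1/2}_{loc}$ with norms
\[
\|v\|_\cV=\sup_{\bx,\;0<\rho\le1}\rho^{1/4}\|\chi S_{\bx,\rho}v\|_{1/2},\qquad
\|h\|_\cN=\sup_{\bx,\;0<\rho\le1}\rho^{5/4}\|\chi S_{\bx,\rho}h\|_{-1/2}.
\]
For vectors and matrices we take the maximum over the entries. We write $v^n\bto v$ in $\cV$ if $(v^n)$ is bounded in $\cV$ and converges to $v$ in $\HH^{1/2}_{loc}$. We define $h^n\bto h$ in $\cN$ in the same way, with $\HH^{-1/2}_{loc}$.

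Let $(\omega_i)$ be a partition of unity made of lattice translates of a function in $C_c^\infty(Q_1)$. For every Schwartz function $\phi$ and $\rho\le1$,
\begin{equation}\label{eq: test}
|\langle S_{\bx,\rho}h,\phi\rangle|\le\rho^{-5/4}\|h\|_\cN\sum_i\|\omega_i\phi\|_{1/2}.
\end{equation}
The same partition shows that replacing $\chi$ by a larger cut-off, or applying a fixed dilation, gives equivalent norms.

\begin{lemma}\label{lm: basic}
\begin{enumerate}[(i)]
\item Multiplication by $\eta\in C^{3/4}$ has norm at most $C\|\eta\|_{C^{3/4}}$ on $\HH^{\pm1/2}$, $\cV$ and $\cN$. Multiplication by the indicator $1_I(t)$ of a time interval has norm at most $C$ on these spaces.
\item If $g$ is a Borel function with $|g|\le a+|v|$, where $a\ge0$ and $v\in\cV$, then $\|g\|_\cN\le C(a+\|v\|_\cV)$.
\item If $h$ is in $\cV$ or in $\cN$, then $h*\varrho_k\in C_b^\infty$ and $h*\varrho_k\bto h$ in that space.
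\item If $b\in\cM(\ep,1)$, then $\|vb\|_\cN\le C_d\,\ep\|v\|_\cV$. In particular $\|b\|_\cN\le C\ep$. If $b^n\in\cM(\ep,1)$, $b^n\to b$ in $\HH^{-1/2}_{loc}$ and $v^n\bto v$ in $\cV$, then $v^nb^n\bto vb$ in $\cN$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) On $\HH^{1/2}$ the first claim follows from \eqref{eq: differences}. The second holds because $\HH^{1/2}=L^2_tH^{1/2}_x\cap L^2_xH^{1/4}_t$ and the indicator of a half-line is a multiplier on $H^{1/4}_2(\R)$, see \cite{St}. Duality gives both claims on $\HH^{-1/2}$. They pass to $\cV$ and $\cN$ because, for $\rho\le1$, $S_{\bx,\rho}$ does not increase the $C^{3/4}$ norm and maps indicators of time intervals to such indicators.

(ii) Use $\|\cdot\|_{-1/2}\le\|\cdot\|_{L^2}\le\|\cdot\|_{1/2}$.

(iii) This follows from \eqref{eq: test} and the translation invariance of the norms.

(iv) The bound follows from \eqref{eq: scaling}, since $\chi S_{\bx,\rho}(vb)=(\chi S_{\bx,\rho}v)S_{\bx,\rho}b$. For $\eta\in C_c^\infty$ write
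\[
\eta(v^nb^n-vb)=(\eta v^n-\eta v)b^n+(\eta v)(b^n-b).
\]
The first term tends to zero in $\HH^{-1/2}$. So does the second, as one sees by approximating $\eta v$ in $\HH^{1/2}$ by test functions.
\end{proof}

\noindent{\bf Standing Assumption.} {\em In Sections \ref{sc: PDE}--\ref{sc: S2}, $b\in\cM(\ep_0,\lambda)$ for some $\lambda>0$. Here $\ep_0=\ep_0(d)>0$ is the constant fixed in the proof of Theorem \ref{thm: PDE}.}

\vspace{5pt}
An \emph{approximating sequence} is a sequence $b^n\in C_b^\infty\cap\cM(\ep_0,\lambda')$, with $\lambda'$ independent of $n$, that converges to $b$ in $\HH^{-1/2}_{loc}$. An example is $b*\varrho_n$. Passing to the limit along such a sequence shows that $1_I(vb)=(1_Iv)b$.

\begin{assumption}\label{ass: data}
The function $\Phi:\R^d\to\R^m$ is bounded and Lipschitz. The function $f:[0,T]\times\R^d\times\R^m\times\R^{m\times d}\to\R^m$ is Borel, $f(\cdot,\cdot,0,0)$ is bounded, and
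\[
|f(t,x,y,z)-f(t,x,y',z')|\le L(|y-y'|+|z-z'|).
\]
\end{assumption}

\begin{remark}\label{rm: examples}
A bounded field $b$ lies in $\cM(\lambda^{-1/2}\|b\|_\infty,\lambda)$. So the Standing Assumption holds whenever $b$ is the sum of a bounded field and a field that is small in one of the spaces of Lemma \ref{lm: Sobolev}. This covers \eqref{eq: range}, see Theorem \ref{thm: sharp}. For $d\ge2$, $\beta\le\frac12$ and $q=d/(1-\beta)$, it also covers all of $C([0,T];H^{-\beta}_q)$ and a small ball of $L^\infty(0,T;H^{-\beta}_q)$. For instance, every time-independent $b\in H^{-1/2}_{2d}$ is allowed.
\end{remark}

\section{The semi-linear PDE}\label{sc: PDE}

\subsection{Existence and uniqueness of a mild solution}

Let $K(t,x)=1_{t>0}\,e^{-t}p_t(x)$ and $Gh(\bx)=\int K(\by-\bx)h(\by)\,\d\by$, understood as a convolution of distributions. Then $(1-\partial_t-\frac12\Delta)Gh=h$.

\begin{lemma}\label{lm: Schauder}
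We have $\|Gh\|_{C^{3/4}}+\|\nabla Gh\|_\cV\le C_d\|h\|_\cN$. If $h^n\bto0$ in $\cN$, then $Gh^n\to0$ locally uniformly and $\nabla Gh^n\bto0$ in $\cV$. If $h$ is supported in $\{t\le t_0\}$, then $Gh=0$ for $t\ge t_0$.
\end{lemma}

\begin{proof}
Write $K=\sum_{j\ge0}K_j$, where $K_0=(1-\chi)K$ and $K_j=(\chi\circ\delta_{2^{j-1}}-\chi\circ\delta_{2^j})K$ for $j\ge1$. Let $G_j$ be the corresponding operators. The function $K_0$ is Schwartz, and the functions $2^{-jd}K_j\circ\delta_{2^{-j}}$, $j\ge1$, form a bounded set in $C_c^\infty(Q_4)$. Hence \eqref{eq: test} gives
\begin{equation}\label{eq: Gj}
\|\partial_t^l\nabla^iG_jh\|_\infty\le C_{l,i}\,2^{j(2l+i-3/4)}\|h\|_\cN .
\end{equation}
So $|G_jh(\bx+\by)-G_jh(\bx)|\le C2^{-3j/4}\min(1,2^j|\by|)\|h\|_\cN$, and summing over $j$ gives the bound in $C^{3/4}$.

Now fix $\bx$ and $\rho\le1$, and choose $J\ge0$ with $2^{-J-1}<\rho\le2^{-J}$. By \eqref{eq: Gj}, the function $S_{\bx,\rho}\sum_{j\le J}\nabla G_jh$ and its first derivatives in space and time are bounded by $C\rho^{-1/4}\|h\|_\cN$. For the other terms,
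\[
S_{\bx,\rho}\sum_{j>J}\nabla G_jh=\rho\,\nabla\big(k(-\,\cdot)*S_{\bx,\rho}h\big),\qquad
k(s,y)=\chi(\delta_{2^J\rho}(s,y))\,1_{s>0}\,e^{-\rho^2s}p_s(y).
\]
The kernel $k$ is supported in $Q_4$. Both $k$ and $(\partial_s-\frac12\Delta+\rho^2)k$ are measures of mass at most $C$, so $|\hat k|\le C(1+|\tau|+|\xi|^2)^{-1}$. Take $\tilde\chi\in C_c^\infty$ equal to $1$ on $Q_6$. By Plancherel's theorem,
\begin{equation}\label{eq: near}
\Big\|\chi S_{\bx,\rho}\sum_{j>J}\nabla G_jh\Big\|_{1/2}\le C\rho\,\|\tilde\chi S_{\bx,\rho}h\|_{-1/2}\le C\rho^{-1/4}\|h\|_\cN .
\end{equation}
This proves the bound in $\cV$.

Let $h^n\bto0$. Dominated convergence in the sum leading to \eqref{eq: test} shows that $G_jh^n\to0$ pointwise for each $j$. By \eqref{eq: Gj} the convergence is locally uniform with all derivatives, and $Gh^n\to0$ locally uniformly. The first inequality in \eqref{eq: near}, with $\rho=1$, then gives $\nabla Gh^n\to0$ in $\HH^{1/2}_{loc}$. The last assertion follows from the support of $K$ and the continuity of $Gh$.
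\end{proof}

Let $\cE$ be the Banach space of all $u\in C_b([0,T]\times\R^d)$ with $\nabla u\in\cV$, with the norm
\[
\|u\|_\cE=\|e^tu\|_\infty+\|e^t\nabla u\|_\cV .
\]
For $H\in\cN$ put $\cG H=1_{[0,T]}e^{-t}G(e^t1_{[0,T]}H)$. This is $\int_t^TP_{r-t}H(r)\,\d r$ when $H$ is bounded. By Lemmas \ref{lm: basic} and \ref{lm: Schauder},
\begin{equation}\label{eq: cG}
\|\cG H\|_\cE\le C_d\,\|e^t1_{[0,T]}H\|_\cN ,
\end{equation}
with a constant that does not depend on $T$. Moreover $\cG H(T)=0$, and the restriction of $\cG H$ to $[t,T]$ depends only on $1_{[t,T]}H$.

\begin{lemma}\label{lm: terminal}
If $\Phi$ is bounded and Lipschitz, then $P_{T-\cdot}\Phi\in\cE$.
\end{lemma}

\begin{proof}
The function $v=1_{t<T}P_{T-t}\nabla\Phi$ is bounded. The usual bounds on derivatives of the heat kernel give
\[
|v(\bx+\by)-v(\bx)|\le C\min\big(1,|\by|\,|T-t|^{-1/2}\big)\le C|\by|^{3/4}|T-t|^{-3/8}.
\]
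Each $S_{\bx,\rho}v$ satisfies the same bounds with another value of $T$. Since $|T-t|^{-3/4}$ is locally integrable, uniformly in $T$, \eqref{eq: differences} gives $\|\chi S_{\bx,\rho}v\|_{1/2}\le C$. Now apply Lemma \ref{lm: basic}(i).
\end{proof}

It is convenient to allow a source $h\in\cN$ and to consider
\begin{equation}\label{eq: mild}
u=P_{T-\cdot}\Phi+\cG\big(\nabla u\,b+f(\cdot,u,\nabla u)+h\big).
\end{equation}

\begin{definition}
A {\em mild solution} of \eqref{eq: PDE} is a function $u\in\cE$ that satisfies \eqref{eq: mild} with $h=0$.
\end{definition}

\begin{theorem}\label{thm: PDE}
Let Assumption \ref{ass: data} hold and let $h\in\cN$. Then \eqref{eq: mild} has a unique solution $u\in\cE$. Suppose that $b^n\in\cM(\ep_0,\lambda)$, that $b^n\to b$ in $\HH^{-1/2}_{loc}$ and that $h^n\bto h$ in $\cN$. Then the corresponding solutions $u^n$ are uniformly bounded, $u^n\to u$ locally uniformly, and $\nabla u^n\bto\nabla u$ in $\cV$.
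\end{theorem}

\begin{proof}
Suppose first that $\lambda=1$, and denote the right-hand side of \eqref{eq: mild} by $I(u)$. By Lemmas \ref{lm: basic} and \ref{lm: terminal} and by \eqref{eq: cG}, $I$ maps $\cE$ into itself and
\[
\|I(u)-I(u')\|_\cE\le(C_1\ep_0+C_2L)\|u-u'\|_\cE ,
\]
where $C_1=C_1(d)$ and $C_2=C_2(d,m)$. We fix $\ep_0=1/(4C_1)$. If $L\le1/(4C_2)$, then $I$ is a contraction with constant $\frac12$.

In general, replace $u$ by $u\circ\delta_\rho$. This changes $b$ into $\rho S_{0,\rho}b$, $f$ into $\rho^2f(\rho^2t,\rho x,y,z/\rho)$ and $T$ into $T/\rho^2$. By \eqref{eq: scaling}, for small $\rho$ we are in the case already treated.

For the last claim, let $u^n_k$ and $u_k$ be the Picard iterates started from $0$. They converge in $\cE$ to $u^n$ and $u$ at the rate $C2^{-k}$, uniformly in $n$. For fixed $k$ we have $u^n_k\to u_k$ locally uniformly and $\nabla u^n_k\bto\nabla u_k$. This follows by induction on $k$ from Lemma \ref{lm: basic}(ii), (iv) and Lemma \ref{lm: Schauder}, because the terms with $f$ converge in $L^2_{loc}$. The claim follows.
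\end{proof}

All the notions below are invariant under this dilation. From now on we therefore take $\lambda=1$, both for $b$ and for a given approximating sequence.

\subsection{Uniform bounds for smooth drifts}

Let $(b^n)$ be an approximating sequence. Denote by $Rh$ and $R^nh$ the solutions of \eqref{eq: mild} with $\Phi=0$, $f=0$ and drifts $b$ and $b^n$. By the contraction estimate and Lemma \ref{lm: Schauder}, $R^nh$ is the restriction to $[0,T]\times\R^d$ of a function whose $C^{3/4}$ norm is at most $C(d,T)\|h\|_\cN$.

\begin{lemma}\label{lm: uniform}
Let $X^n$ solve $\d X^n_s=b^n(s,X^n_s)\,\d s+\d W_s$ with $X^n_t=x$. For $h\in C_b^\infty$ set
\[
e_n(h)=\EE\sup_{t\le s\le T}\Big|\int_t^sh(r,X^n_r)\,\d r\Big|^2 .
\]
\begin{enumerate}[(i)]
\item $e_n(h)\le C(d,T)\|h\|_\cN^2$.
\item The laws of $X^n$ are tight in $C([t,T];\R^d)$.
\item If $h^k\in C_b^\infty$, $h^k\bto0$ in $\cN$ and $n_k\to\infty$, then $e_{n_k}(h^k)\to0$.
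\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $g$ be bounded and smooth in $(0,T)\times\R^d$. Then $(\partial_t+L^{b^n})R^ng=-g$ there, so $R^ng$ is smooth there by interior regularity. It is also bounded, continuous, and zero at time $T$. By It\^o's formula, $R^ng(s,X^n_s)=\EE[\int_s^Tg(r,X^n_r)\,\d r\,|\,\mathcal F_s]$. Hence $\Gamma=\int_t^Th(r,X^n_r)\,\d r$ satisfies
\[
\EE\,\Gamma^2=2R^n(hR^nh)(t,x),\qquad \int_t^sh(r,X^n_r)\,\d r=\EE[\Gamma\,|\,\mathcal F_s]-R^nh(s,X^n_s).
\]
By Doob's inequality,
\begin{equation}\label{eq: Doob}
e_n(h)\le16\,R^n(hR^nh)(t,x)+2\,\EE\sup_s|R^nh(s,X^n_s)|^2 .
\end{equation}
Lemma \ref{lm: basic}(i) gives $\|hR^nh\|_\cN\le C\|h\|_\cN^2$, and (i) follows.

(ii) Let $\rho\le1$. If $X^n$ starts from $(s,y)$, then $\rho^{-1}(X^n_{s+\rho^2\cdot}-y)$ has the drift $\rho S_{(s,y),\rho}b^n\in\cM(\ep_0,1)$. Apply (i) on $[0,1]$ to this process, with $h$ a component of its drift. By Lemma \ref{lm: basic}(iv) we get $\EE\sup_{r\le\rho^2}|X^n_{s+r}-y|^2\le C\rho^2$, uniformly in $n,s,y$. The strong Markov property and Aldous' criterion give tightness.

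(iii) By Theorem \ref{thm: PDE}, $R^{n_k}h^k\to0$ boundedly and locally uniformly. With (ii), this shows that the second term in \eqref{eq: Doob} tends to zero. By Lemma \ref{lm: basic}(i) we have $h^kR^{n_k}h^k\bto0$, so the first term tends to zero by Theorem \ref{thm: PDE} again.
\end{proof}

\section{Solution of BSDE \eqref{eq: S1}}\label{sc: S1}

\subsection{Integrals of distributions and It\^o's formula}

A \emph{set-up} is a filtered probability space that satisfies the usual conditions and carries a Brownian motion $W$. We write u.c.p.\ for uniform convergence on $[t,T]$ in probability. As in \cite{BC,IR,ZZ}, distributions are integrated along a process by continuity. The next definition is a qualitative form of the Krylov estimate used for this purpose in \cite{HZ,ZZ}.

\begin{definition}\label{def: regular}
A continuous adapted process $(X_s)_{s\in[t,T]}$ is {\em regular} if $\int_t^\cdot h^n(r,X_r)\,\d r\to0$ u.c.p.\ whenever $h^n\in C_b^\infty$ and $h^n\bto0$ in $\cN$.
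\end{definition}

\begin{lemma}\label{lm: A}
Let $X$ be regular. For every $h\in\cN$ the u.c.p.\ limit
\[
A(h)=\lim_k\int_t^\cdot(h*\varrho_k)(r,X_r)\,\d r
\]
exists, and $h^n\bto h$ implies $A(h^n)\to A(h)$ u.c.p. If $g$ is as in Lemma \ref{lm: basic}(ii), then $A(g)=\int_t^\cdot g(r,X_r)\,\d r$, and this integral converges absolutely a.s. In particular $(r,X_r)$ spends no time in any given Lebesgue null set.
\end{lemma}

\begin{proof}
The difference of any two subsequences of $h*\varrho_k$ tends to zero in the sense of $\bto$, so the integrals form a Cauchy sequence. Let $h^n\bto0$. Choose $k_n$ so that $h^n*\varrho_{k_n}-h^n\to0$ in $\HH^{-1/2}_{loc}$ and $A(h^n)-\int_t^\cdot(h^n*\varrho_{k_n})(r,X_r)\,\d r\to0$ u.c.p. Regularity then gives $A(h^n)\to0$.

The bounded Borel functions $g$ for which $A(g)$ is the ordinary integral form a vector space that contains $C_b^\infty$. This space is closed under bounded pointwise convergence, because such convergence implies $\bto$. By the monotone class theorem it contains all bounded Borel functions. For general $g$, apply this to $g^\pm\wedge k$ and use monotone convergence.
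\end{proof}

\begin{definition}\label{def: forward}
Let $c\in\cM(\ep_0,1)$. A {\em weak solution} of $\d X=c\,\d s+\d W$, $X_t=x$, is a regular process $X$ on some set-up such that
\begin{equation}\label{eq: forward}
F(s,X_s)=F(t,x)+\int_t^s\nabla F(r,X_r)\,\d W_r+A_s(\partial_tF+L^cF),\qquad s\in[t,T],
\end{equation}
for every smooth $F$ whose derivatives of positive order are bounded.
\end{definition}

Taking $F(s,y)=y_i$ gives $X_s=x+A_s(c)+W_s-W_t$. If $c\in C_b^\infty$, the classical solution is a weak solution, by Lemma \ref{lm: uniform}(iii) for the constant sequence $c$. In particular this applies to Brownian motion, with $c=0$.

\begin{proposition}\label{pr: Ito}
Let $X$ be as in Definition \ref{def: forward}. Let $v=P_{T-\cdot}\Phi+\cG H$, where $\Phi$ is bounded and Lipschitz and $H\in\cN$. Then $\int_t^T|\nabla v(r,X_r)|^2\,\d r<\infty$ a.s., and
\[
v(s,X_s)=v(t,x)+\int_t^s\nabla v(r,X_r)\,\d W_r+A_s(\nabla v\,c-H),\qquad s\in[t,T].
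\]
\end{proposition}

\begin{proof}
Let $v_k=v*\varrho_k$ and $t<s_1<s_2<T$. For large $k$ we have $(\partial_t+\frac12\Delta)v_k=-H*\varrho_k$ on $[s_1,s_2]\times\R^d$. So \eqref{eq: forward} gives, for $s\in[s_1,s_2]$,
\[
\int_{s_1}^s\nabla v_k(r,X_r)\,\d W_r=\Big[v_k(r,X_r)+A_r(H*\varrho_k-\nabla v_k\,c)\Big]_{r=s_1}^{r=s}.
\]
By Lemmas \ref{lm: basic} and \ref{lm: A}, the right-hand side converges u.c.p.\ to the same expression with $v$ and $H$. Continuous local martingales started at zero tend to zero u.c.p.\ exactly when their quadratic variations do. Thus $\nabla v_k(\cdot,X)$ is Cauchy in $L^2(s_1,s_2)$ in probability. Its limit is $\nabla v(\cdot,X)$, because $\nabla v_k\to\nabla v$ a.e.\ and $(r,X_r)$ spends no time in a null set.

This proves the formula on $[s_1,s_2]$. Since $v(\cdot,X)$ and $A(\nabla v\,c-H)$ are continuous on $[t,T]$, the same argument lets $s_1\downarrow t$ and $s_2\uparrow T$.
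\end{proof}

\subsection{Existence, uniqueness and the Feynman-Kac formula}

In this subsection $X_s=x+W_s-W_t$ and the filtration is Brownian. Let $\mathcal S^2$ be the space of continuous adapted $Y$ with $\EE\sup_s|Y_s|^2<\infty$, and $\mathcal H^2$ the space of progressive $Z$ with $\EE\int_t^T|Z_r|^2\,\d r<\infty$.

\begin{lemma}\label{lm: H2}
If $v\in\cV$, then $v(\cdot,X)\in\mathcal H^2$. If $v^n\bto0$ in $\cV$, then $v^n(\cdot,X)\to0$ in $\mathcal H^2$.
\end{lemma}

\begin{proof}
With $\bx=(t,x)$ and the kernels $K_j$ of Lemma \ref{lm: Schauder},
\[
\EE\int_t^T|v(r,X_r)|^2\,\d r\le e^T\sum_j\int K_j(\by-\bx)|v(\by)|^2\,\d\by .
\]
The integral of $|v|^2$ over a translate of $Q_\rho$, $\rho\le1$, is at most $C\rho^{d+3/2}\|v\|^2_\cV$. So the $j$-th term is at most $C2^{-3j/2}\|v\|_\cV^2$. If $v^n\bto0$, each term tends to zero.
\end{proof}

\begin{definition}\label{def: strong}
A {\em strong solution} of \eqref{eq: S1} is a pair $(Y,Z)\in\mathcal S^2\times\mathcal H^2$ such that $Z=\zeta(\cdot,X)$ for some $\zeta\in\cV$ and, for $s\in[t,T]$,
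\begin{equation}\label{eq: strong}
Y_s=\Phi(X_T)+\int_s^Tf(r,X_r,Y_r,Z_r)\,\d r+A_T(\zeta b)-A_s(\zeta b)-\int_s^TZ_r\,\d W_r .
\end{equation}
\end{definition}

By Lemma \ref{lm: A}, $A(\zeta b)$ is the u.c.p.\ limit of $\int_t^\cdot Z_rb^n(r,X_r)\,\d r$ along every approximating sequence. So it depends only on $Z$ and $b$.

We also recall the notion used in \cite{IJ}. Let $u$ be the mild solution of \eqref{eq: PDE} and let $w=-\cG(\nabla u\,b)$, which solves $\partial_tw+\frac12\Delta w=\nabla u\,b$ with $w(T)=0$. A \emph{virtual-strong solution} is any pair in $\mathcal S^2\times\mathcal H^2$ that satisfies \eqref{eq: strong} with $A_T(\zeta b)-A_s(\zeta b)$ replaced by
\begin{equation}\label{eq: virtual}
-w(s,X_s)-\int_s^T\nabla w(r,X_r)\,\d W_r .
\end{equation}

\begin{theorem}\label{thm: S1}
Let Assumption \ref{ass: data} hold and let $u$ be the mild solution of \eqref{eq: PDE}. Then $(Y,Z)=(u,\nabla u)(\cdot,X)$ is the unique strong solution of \eqref{eq: S1}, and also its unique virtual-strong solution. In particular $u(t,x)=Y_t$. For every approximating sequence, the classical solutions $(Y^n,Z^n)$ converge to $(Y,Z)$ in $\mathcal S^2\times\mathcal H^2$.
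\end{theorem}

\begin{proof}
Apply Proposition \ref{pr: Ito} with $c=0$ and $H=\nabla u\,b+f(\cdot,u,\nabla u)$. Together with Lemmas \ref{lm: A} and \ref{lm: H2}, it shows that $(Y,Z)$ is a strong solution. Applied to $w$, it shows that \eqref{eq: virtual} equals $A_T(\nabla u\,b)-A_s(\nabla u\,b)$. Hence $(Y,Z)$ is also a virtual-strong solution.

Two pairs in $\mathcal S^2\times\mathcal H^2$ that satisfy \eqref{eq: strong} with the same singular term coincide. Indeed, that term cancels in the difference, and It\^o's formula for $|Y-Y'|^2$ and Gronwall's lemma apply as usual. This gives uniqueness of virtual-strong solutions.

Now let $(Y',\zeta(\cdot,X))$ be a strong solution. Let $v$ solve \eqref{eq: mild} with drift $0$ and source $h=\zeta b$. By Proposition \ref{pr: Ito}, $(v,\nabla v)(\cdot,X)$ satisfies \eqref{eq: strong} with the same singular term. So $Y'=v(\cdot,X)$ and $\zeta=\nabla v$ a.e.\ on $[t,T]\times\R^d$. Then $v$ and $u$ are both mild solutions on $[t,T]$, and they agree there by Theorem \ref{thm: PDE}.

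Finally, $A(\nabla u^nb^n)$ is an ordinary integral, so $(Y^n,Z^n)=(u^n,\nabla u^n)(\cdot,X)$. The convergence follows from Theorem \ref{thm: PDE} and Lemma \ref{lm: H2}.
\end{proof}

\section{Solution of FBSDE \eqref{eq: S2}}\label{sc: S2}

\subsection{The forward component}

\begin{theorem}\label{thm: forward}
For every $(t,x)$, the equation $\d X=b\,\d s+\d W$, $X_t=x$, has a weak solution in the sense of Definition \ref{def: forward}, and its law is unique. For every approximating sequence, $X^n\to X$ in law.
\end{theorem}

\begin{proof}
\emph{Existence.} By Lemma \ref{lm: uniform}(ii), a subsequence of $(X^n,W)$ converges in law to a pair $(X,W)$. The limit $W$ is a Brownian motion for the usual augmentation of the filtration of $(X,W)$. Let $h^k\in C_b^\infty$ and $h^k\bto0$. By Fatou's lemma we can choose $n_k\ge k$ with
\[
\EE\sup_s\Big|\int_t^sh^k(r,X_r)\,\d r\Big|^2\le e_{n_k}(h^k)+\frac1k .
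\]
By Lemma \ref{lm: uniform}(iii), $X$ is regular.

For $F$ as in Definition \ref{def: forward}, put
\[
\Xi^k_s(X)=F(s,X_s)-F(t,x)-\int_t^s\nabla F(r,X_r)\,\d W_r-\int_t^s(\partial_tF+L^{b^k}F)(r,X_r)\,\d r .
\]
It\^o's formula gives $\Xi^k(X^n)=\int_t^\cdot(\nabla F\,(b^n-b^k))(r,X^n_r)\,\d r$. When continuous adapted integrands converge in law jointly with the Brownian motion, so do the stochastic integrals \cite{KuP}. Hence $\Xi^k(X^n)\to\Xi^k(X)$ in law. As before, we can choose $n_k\ge k$ with
\[
\EE\sup_s|\Xi_s^k(X)|^2\le e_{n_k}\big(\nabla F\,(b^{n_k}-b^k)\big)+\frac1k ,
\]
and the right-hand side tends to zero. Since $L^{b^k}F\bto L^bF$, we obtain \eqref{eq: forward}.

\emph{Uniqueness.} Let $X$ be any weak solution and let $h$ be bounded and Borel. Apply Proposition \ref{pr: Ito} to $v=Rh$, with $c=b$ and $H=\nabla v\,b+h$. It shows that $Rh(s,X_s)+\int_t^sh(r,X_r)\,\d r$ is a bounded local martingale. Hence $\EE[\int_s^Th(r,X_r)\,\d r\,|\,\mathcal F_s]=Rh(s,X_s)$. By iteration,
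\[
\EE\int_{t<s_1<\dots<s_k<T}\prod_{i=1}^kh_i(s_i,X_{s_i})\,\d s_1\cdots\d s_k=R\big(h_1R(h_2\cdots Rh_k)\big)(t,x)
\]
for all bounded continuous $h_1,\dots,h_k$. As $X$ is continuous, these numbers determine its finite-dimensional distributions. It follows also that the whole sequence $X^n$ converges.
\end{proof}

\subsection{The backward component and the Feynman-Kac formula}

\begin{definition}
A {\em weak solution} of \eqref{eq: S2} consists of a weak solution $X$ of the forward equation and a pair $(Y,Z)\in\mathcal S^2\times\mathcal H^2$, on the same set-up, that satisfies the backward equation in the classical sense.
\end{definition}

\begin{theorem}\label{thm: S2}
Let Assumption \ref{ass: data} hold and let $u$ be the mild solution of \eqref{eq: PDE}. Then \eqref{eq: S2} has a weak solution, which is unique in law. Every weak solution satisfies $(Y,Z)=(u,\nabla u)(\cdot,X)$. For every approximating sequence, $(X^n,Y^n)\to(X,Y)$ in law.
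\end{theorem}

\begin{proof}
Let $X$ be any weak solution of the forward equation. Apply Proposition \ref{pr: Ito} with $c=b$ and $H=\nabla u\,b+f(\cdot,u,\nabla u)$. The singular terms cancel, so $(Y,Z)=(u,\nabla u)(\cdot,X)$ satisfies the backward equation.

The process $Y$ is bounded. Let $\tau\le T$ be a stopping time with $\int_t^\tau|Z_r|^2\,\d r$ bounded. It\^o's formula for $|Y|^2$ gives
\[
\EE\int_t^\tau|Z_r|^2\,\d r\le C+C\,\EE\int_t^\tau|Z_r|\,\d r,
\]
with $C$ independent of $\tau$. Thus $Z\in\mathcal H^2$.

Any other solution on the same set-up equals $(Y,Z)$ by the Gronwall argument in the proof of Theorem \ref{thm: S1}, which does not use martingale representation. The remaining claims follow from Theorems \ref{thm: forward} and \ref{thm: PDE}, because $Y^n=u^n(\cdot,X^n)$.
\end{proof}

\section{The sharp range}\label{sc: sharp}

Let $d\ge1$, $\beta\ge0$, $1<q<\infty$, $1\le p\le\infty$ and $E=L^p(0,T;H^{-\beta}_q(\R^d;\R^d))$. A \emph{regularisation} of $b\in E$ is a sequence in $C_c^\infty((0,T)\times\R^d)$ that is bounded in $E$ and converges to $b$ in $L^{p_0}(0,T;H^{-\beta}_q)$ for every finite $p_0\le p$. For $p<\infty$ this is just convergence in $E$. For $p=\infty$ smooth functions are not dense in $E$, and this is the convergence obtained by cutting off and mollifying.

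\begin{theorem}\label{thm: sharp}
\begin{enumerate}[(a)]
\item If \eqref{eq: range} holds, then every $b\in E$ satisfies the Standing Assumption, and each of its regularisations is an approximating sequence. So Theorems \ref{thm: PDE}, \ref{thm: S1}, \ref{thm: forward} and \ref{thm: S2} apply.
\item If \eqref{eq: range} fails, then there are $b\in E$, $\Phi\in C_c^\infty(\R^d)$, a point $(t,x)$ and two regularisations of $b$ with the following property. For $m=1$ and $f=0$, the initial values $Y^n_t$, which are the same for \eqref{eq: S1} and \eqref{eq: S2}, have different limits along the two regularisations.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm: example}
For every $d\ge1$ and $T>0$ there is a compactly supported vector field
\[
b\in L^\infty(0,T;L^d(\R^d))\cap L^1(0,T;L^\infty(\R^d))\cap L^2((0,T)\times\R^d),
\]
smooth in space at each time, such that the following holds for $t=0$ and every $x\in\R^d$.
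\begin{enumerate}[(i)]
\item The forward equation in \eqref{eq: S2} has two weak solutions, in the classical sense, with different laws.
\item For $m=1$, $f=0$ and some $\Phi\in C_c^\infty(\R^d)$, the backward equation in \eqref{eq: S1} has two different solutions with $Y$ bounded, $Z\in\mathcal H^2$ and $\EE\int_0^T|Z_r||b(r,X_r)|\,\d r<\infty$.
\end{enumerate}
Moreover $b\in L^\infty(0,T;H^{-\beta}_{d/(1-\beta)})$ for all $0<\beta<1$.
\end{theorem}

\subsection{A drift that takes a majority vote}

Fix $\kappa\in(0,\frac1{100}]$ and $\eta=\frac1{200}$. By the oscillation of $W$ on an interval we mean the supremum of $|W_s-W_{s'}|$ there. Choose $\theta\in(0,T)$ so small that the oscillation of $W$ on $[0,\theta]$ is less than $\kappa/4$ with probability at least $1-\eta$. For $\iota\in\{+1,-1\}$ put
\[
D_\iota=\{x\in\R^d:\ |x|\le4,\ \iota x_1\ge\tfrac12\}.
\]
Let $\mathcal B$ be the set of smooth vector fields with compact support in $(0,\theta)\times\{|x|<6\}$. We say that $B\in\mathcal B$ \emph{has sign $\iota$} if the solution of $\d X=B\,\d s+\d W$ satisfies
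\[
\PP(X_\theta\in D_\iota\,|\,X_0=x)\ge\tfrac9{10}\qquad\text{for all }|x|\le\tfrac12 .
\]

Fix $g\in C_c^\infty(0,1)$ with $g\ge0$ and $\int g=1$. Fix also six smooth vector fields $V_0,\dots,V_3,V^{+1},V^{-1}$, compactly supported in $\{|x|<6\}$ and with integral zero, such that for $|x|\le5$
\[
V_k(x)=\big(-\sin\pi(x_1-k),-x_2,\dots,-x_d\big),\qquad V^\iota(x)=2\iota e_1 .
\]
By the choice of $\theta$, the field $B^{0,\iota}(s,x)=\theta^{-1}g(s/\theta)V^\iota(x)$ has sign $\iota$.

We now build a Galton board with three rows. For $k=0,\dots,3$ let $\Sigma_k=\{-k,-k+2,\dots,k\}$. We say that $x$ is \emph{at site $j$} if $|x-je_1|\le\kappa/4$. Choose $\delta\in(0,\kappa/4)$ with $2\delta(\pi\theta/4)^{-1/2}\le\eta$, and put
\[
K_{j,\pm}=\{x:\ |x-je_1|\le\tfrac12,\ \pm(x_1-j)\ge\delta\}.
\]
The flow of $V_0$ attracts $\{|x|\le\frac12\}$ to the origin. For $k=0,1,2$ and $j\in\Sigma_k$, the flow of $V_{k+1}$ attracts $K_{j,\pm}$ to $(j\pm1)e_1$. Choose $M$ so that at time $M$ each of these compact sets is within $\kappa/8$ of its limit. Let $\Lambda$ be a common Lipschitz constant of the $V_k$. Choose $\tau\le\theta/16$ so that the oscillation of $W$ on $[0,\tau]$ is less than $\frac\kappa8e^{-M\Lambda}$ with probability at least $1-\eta$.

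Divide $[0,\theta]$ into seven consecutive intervals
\[
I_0,\ J_0,\ I_1,\ J_1,\ I_2,\ J_2,\ I_3 .
\]
Here $I_k=[a_k,a_k+\tau]$, and the $J_k$ have equal length, which is at least $\theta/4$. In the first half of $J_k$ choose disjoint \emph{windows} $[t_{k,j},t_{k,j}+\kappa^2\theta]$, one for each $j\in\Sigma_k$. There are six windows in all. Define
\begin{align*}
B_*(s,x)&=\sum_{k=0}^3\frac M\tau\,g\Big(\frac{s-a_k}\tau\Big)V_k(x),\\
\cC B(s,x)&=\sum_{k=0}^2\sum_{j\in\Sigma_k}\frac1\kappa\,B\Big(\frac{s-t_{k,j}}{\kappa^2},\frac{x-je_1}\kappa\Big).
\end{align*}
None of these choices depends on $B$.

\begin{lemma}\label{lm: majority}
If $B\in\mathcal B$ has sign $\iota$, then $B_*+\cC B$ belongs to $\mathcal B$ and has sign $\iota$.
\end{lemma}

\begin{proof}
The condition on the support is clear. Let $X$ have the drift $B_*+\cC B$ and let $|X_0|\le\frac12$. Call $I_k$ \emph{quiet} if the oscillation of $W$ on it is less than $\frac\kappa8e^{-M\Lambda}$. By Gronwall's lemma, on a quiet $I_k$ the process follows the flow of $V_k$ for time $M$, up to an error $\kappa/8$. So with probability at least $1-\eta$ it is at site $0$ when $J_0$ begins.

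Suppose that $X$ is at site $j\in\Sigma_k$ when $J_k$ begins, and condition on the past. Consider four events.
\begin{enumerate}[(N1)]
\item The oscillation of $W$ on $J_k$ is at least $\kappa/4$.
\item At the end of $J_k$ we have $|X^1-j|<\delta$.
\item The interval $I_{k+1}$ is not quiet.
\item When the window of $j$ begins we have $|X-je_1|\le\kappa/2$, but when it ends $\iota(X^1-j)<\kappa/2$.
\end{enumerate}
Each of the first three has probability at most $\eta$. For (N2) this holds because the drift vanishes on the second half of $J_k$, whose length is at least $\theta/8$. The event (N4) has probability at most $\frac1{10}$, by the Markov property, Brownian scaling and the assumption on $B$.

During $J_k$ the drift vanishes on the shell $6\kappa\le|x-je_1|\le1$. So outside (N1) the process stays within $7\kappa$ of $je_1$. It then meets none of the copies placed at other sites, and it has the increments of $W$ except during its own window. Outside (N1) and (N2) it ends $J_k$ in $K_{j,+}\cup K_{j,-}$. If (N3) does not occur either, it ends $I_{k+1}$ at site $j+1$ or $j-1$.

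Suppose that none of the four events occurs. Then $X$ begins its window within $\kappa/2$ of $je_1$, so it ends the window with $\iota(X^1-j)\ge\kappa/2$. It therefore ends $J_k$ with $\iota(X^1-j)\ge\kappa/4$, and moves to site $j+\iota$.

After three steps $X$ is at one of the sites $\pm1,\pm3$. It is in $D_\iota$ if at least two steps went in the direction $\iota$. The probability that (N4) occurs in two given rows is at most $\frac1{100}$. Therefore
\[
\PP(X_\theta\notin D_\iota)\le\eta+9\eta+\tfrac3{100}=\tfrac8{100}<\tfrac1{10}.\qedhere
\]
\end{proof}

By induction, for every $n$ the field
\[
B^{n,\iota}=\sum_{k<n}\cC^kB_*+\cC^nB^{0,\iota}
\]
has sign $\iota$. We now show that both sequences converge to the same field $B=\sum_{k\ge0}\cC^kB_*$.

Let $T_0=[0,\theta]$, and let $T_k$ be the union of the $6^k$ windows of generation $k$. These sets decrease and $|T_k|=\theta(6\kappa^2)^k$. The field $\cC^kB_*$ vanishes at times outside $T_k\setminus T_{k+1}$, and $\cC^kB^{0,\iota}$ vanishes at times outside $T_k$. So at each time at most one term is non-zero in the sum defining $B$, and likewise for $B^{n,\iota}$. Also $B^{n,\iota}=B$ outside $T_n$.

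Let $U_k$ stand for $\cC^kB_*$ or $\cC^kB^{0,\iota}$. At each time $U_k$ has the form $a\,\kappa^{-k}V((x-x_0)/\kappa^k)$, where $V$ is one of the six fixed fields and $|a|$ is bounded independently of $k$. Each component of $V$ has integral zero, so it is the divergence of a smooth compactly supported field. Scaling, and interpolation between $L^q$ and $H^{-1}_q$, now give
\begin{equation}\label{eq: bubble}
\begin{aligned}
\|U_k(s)\|_{L^q}&\le C\kappa^{k(d/q-1)},&&1\le q\le\infty,\\
\|U_k(s)\|_{H^{-\beta}_q}&\le C\kappa^{k(\beta+d/q-1)},&&1<q<\infty,\ 0\le\beta\le1,
\end{aligned}
\end{equation}
with $C$ independent of $k$ and $s$. We draw three conclusions.
\begin{enumerate}[(P1)]
\item The fields $B$ and $B^{n,\iota}$ are uniformly bounded in $L^\infty L^d$. They are also uniformly bounded in $L^\infty H^{-\beta}_q$ if $\beta\le1$ and $\beta+d/q\ge1$.
\item We have $\|U_k\|_{L^1L^\infty}\le C(6\kappa)^k$ and $\|U_k\|_{L^2L^2}^2\le C(6\kappa^d)^k$. So $B^{n,\iota}\to B$ in both spaces.
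\item For $p<\infty$ and $\beta\le1$ we have $\|U_k\|^p_{L^pH^{-\beta}_q}\le C(6\kappa^{p(\beta+d/q+2/p-1)})^k$. So if this space is supercritical and $\kappa$ is small enough, then $B^{n,\iota}\to B$ in it.
\end{enumerate}

Let $t_0=T-\theta$. Shift these fields to $[t_0,T]$, set them equal to zero on $[0,t_0]$, and call the results $b$ and $b^{n,\iota}$. Choose $\Phi\in C_c^\infty(\R^d;[-1,1])$ with $\Phi=\iota$ on $D_\iota$ for both signs. The solution $u^{n,\iota}$ of \eqref{eq: PDE} with drift $b^{n,\iota}$ and $f=0$ then satisfies
\begin{equation}\label{eq: gap}
|u^{n,\iota}|\le1,\qquad \iota\,u^{n,\iota}(t_0,y)\ge\tfrac45\quad\text{for }|y|\le\tfrac12 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm: example}]
The integrability of $b$ follows from (P1) and (P2).

(i) Let $X^{n,\iota}$ solve the forward equation with drift $b^{n,\iota}$, starting from $(0,x)$. By the convergence in $L^1L^\infty$, the paths $X^{n,\iota}-W$ have a common deterministic modulus of continuity. So a subsequence of $(X^{n,\iota},W)$ converges in law to some $(X^\iota,W)$. The map $\omega\mapsto\int_0^\cdot b(r,\omega_r)\,\d r$ is continuous on path space by dominated convergence, and $\int_0^T\|b^{n,\iota}(r)-b(r)\|_\infty\,\d r\to0$. Hence $X^\iota$ is a classical weak solution with drift $b$.

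Let $\psi\ge0$ be continuous, non-zero and supported in $\{|y|\le\frac12\}$. By \eqref{eq: gap} and the Markov property of $X^{n,\iota}$,
\[
\iota\,\EE\big[\psi(X^\iota_{t_0})\Phi(X^\iota_T)\big]\ge\tfrac45\,\EE\,\psi(x+W_{t_0})>0 .
\]
So the two laws differ.

(ii) Let $X=x+W$ and fix $\iota$. The pair $(Y^n,Z^n)=(u^{n,\iota},\nabla u^{n,\iota})(\cdot,X)$ satisfies
\begin{equation}\label{eq: linear}
Y^n_s=Y^n_0-\int_0^sZ^n_rb^{n,\iota}(r,X_r)\,\d r+\int_0^sZ^n_r\,\d W_r,\qquad Y^n_T=\Phi(X_T).
\end{equation}
The density of $X_r$ is bounded uniformly for $r\ge t_0$. So (P2) gives $b^{n,\iota}(\cdot,X)\to b(\cdot,X)$ in $\mathcal H^2$. It\^o's formula for $|Y^n|^2$ gives
\[
\EE\int_0^T|Z^n_r|^2\,\d r\le2+4\,\EE\int_0^T|b^{n,\iota}(r,X_r)|^2\,\d r .
\]
Along a subsequence, $Y^n_0$ therefore converges to a number $y^\iota$, and $Z^n$ converges weakly in $\mathcal H^2$ to some $Z^\iota$. Put
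\[
Y^\iota_s=y^\iota-\int_0^sZ^\iota_rb(r,X_r)\,\d r+\int_0^sZ^\iota_r\,\d W_r .
\]
By \eqref{eq: linear}, $Y^n_s\to Y^\iota_s$ weakly in $L^1(\PP)$ for each $s$. Hence $|Y^\iota|\le1$ and $Y^\iota_T=\Phi(X_T)$, so $(Y^\iota,Z^\iota)$ is a solution. By \eqref{eq: gap}, $\iota Y^\iota_{t_0}\ge\frac45$ on the event $\{|X_{t_0}|\le\frac12\}$, which has positive probability. So the two solutions differ.
\end{proof}

\begin{remark}
For critical drifts, well-posedness is often stated among solutions that satisfy Krylov estimates
\[
\EE\int_0^T|h(r,X_r)|\,\d r\le C\|h\|_{L^pL^q},\qquad \gamma:=2-\frac dq-\frac2p>0 .
\]
This restriction does not restore well-posedness in $L^\infty(0,T;L^d)$.

First fix one pair $(p,q)$. The set $T_k\setminus T_{k+1}$ consists of at most $7\cdot6^k$ intervals of length at most $\theta\kappa^{2k}$, and $|B|\le C\kappa^{-k}$ on them. After rescaling, the Gaussian upper bound for bounded drifts shows that each interval contributes at most $C\kappa^{k\gamma}\|h\|_{L^pL^q}$. So if $6\kappa^\gamma<1$, both solutions satisfy the estimate.

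On the other hand, no weak solution satisfies it for all pairs. The bounds on (N1)--(N3) hold for every weak solution. So a solution that starts a copy of the board within the corresponding copy of $\{|x|\le\frac12\}$ does the same for three sub-copies, with conditional probability at least $0.95$. On that event it also stays in the copy of $[0,\theta]\times\{|x|<6\}$ throughout the first row. Let $h_k$ be the indicator of the union of these cylinders in generation $k$. Then $\EE\int_0^Th_k(r,X_r)\,\d r\ge c(2.85\,\kappa^2)^k$, while $\|h_k\|_{L^2L^q}\le C(\sqrt6\,\kappa^{1+d/q})^k$. Since $\sqrt6<2.85$, the estimate fails for $p=2$ and $q>d$ close to $d$.
\end{remark}

\subsection{Regularity below $-1/2$}

\begin{proposition}\label{pr: rough}
Let $\Phi\in C_c^\infty(\R^d)$ be non-zero and let $f=0$. There are fields $b^n\in C_c^\infty((0,T)\times\R^d)$ that tend to zero in $L^\infty(0,T;H^{-\beta}_q)$ for all $\beta>\frac12$ and $1<q<\infty$, and for which $u^n(0,x)$ is independent of $n$ and strictly less than $P_T\Phi(x)$.
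\end{proposition}

\begin{proof}
Choose an open ball $O$, with closure in $(0,T)\times\R^d$, such that $\partial_1P_{T-t}\Phi>0$ on $\overline O$. Take a non-zero $\phi\in C_c^\infty(O)$ so small that $v=P_{T-\cdot}\Phi-\cG(\phi^2)$ satisfies $a:=\partial_1v>0$ on $\overline O$. Put
\[
\psi=\phi\sqrt{2a},\qquad\vartheta=nx_1+n^2t,\qquad u^n=v+n^{-3/2}\psi\sin\vartheta .
\]
Then
\begin{align*}
\partial_1u^n&=a+n^{-1/2}\psi\cos\vartheta+\mathcal O(n^{-3/2}),\\
(\partial_t+\tfrac12\Delta)u^n&=\phi^2+n^{1/2}\psi\,(\cos\vartheta-\tfrac12\sin\vartheta)+\mathcal O(n^{-1/2}),
\end{align*}
with uniform errors supported in the support of $\phi$. For large $n$ define
\[
b^n=-\frac{(\partial_t+\frac12\Delta)u^n}{\partial_1u^n}\,e_1\quad\text{in }O,\qquad b^n=0\quad\text{elsewhere}.
\]
Then $u^n$ is the solution of \eqref{eq: PDE} with drift $b^n$, and $u^n(0,x)=v(0,x)<P_T\Phi(x)$. Expanding the quotient and using $\psi^2=2a\phi^2$, we find that the first component of $b^n$ is
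\[
-n^{1/2}\frac\psi a\big(\cos\vartheta-\tfrac12\sin\vartheta\big)+\frac{\phi^2}a\big(\cos2\vartheta-\tfrac12\sin2\vartheta\big)+\mathcal O(n^{-1/2}).
\]
For a test function $\omega$ and $0\le\beta\le1$ we have $\|\omega e^{inx_1}\|_{H^{-\beta}_q}\le Cn^{-\beta}\|\omega\|_{H^1_q}$, by integration by parts and interpolation. Hence $b^n\to0$ as claimed.
\end{proof}

\subsection{Proof of Theorem \ref{thm: sharp}}

(a) Let $p_0=2/(1-\beta-d/q)$. By \eqref{eq: range}, $p_0$ is finite and $p_0\le p$. Let $(b^n)$ be a regularisation of $b$, so that $b^n\to b$ in $L^{p_0}H^{-\beta}_q$. By Lemma \ref{lm: Sobolev}, $b^n\to b$ in $\HH^{-1/2}_{loc}$. The same lemma gives an $N$ such that $b-b^N$ and all $b^n-b^N$, $n\ge N$, belong to $\cM(\ep_0/2,1)$. The fields $b^1,\dots,b^N$ are bounded, so they belong to $\cM(\ep_0/2,\lambda)$ for some $\lambda\ge1$. Therefore $b$ and all the $b^n$ belong to $\cM(\ep_0,\lambda)$.

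(b) Recall that $Y^n_t=u^n(t,x)$ for both systems. If $\beta>\frac12$, take $b=0$ and $t=0$, and compare the zero sequence with the sequence of Proposition \ref{pr: rough}.

Let $\beta\le\frac12$. Then either $p=\infty$ and $\beta+d/q\ge1$, or $p<\infty$ and $\beta+d/q+2/p>1$. In the first case $(b^{n,+1})$ and $(b^{n,-1})$ are regularisations of $b$, by (P1) and because $|T_n|\to0$. In the second case the same holds by (P3), for small $\kappa$. By \eqref{eq: gap} we can pass to subsequences along which $u^{n,+1}(t_0,0)$ and $u^{n,-1}(t_0,0)$ converge. The two limits differ by at least $\frac85$. \qed

\begin{thebibliography}{99}

\bibitem{BC} R.~F. Bass and Z.-Q. Chen, Stochastic differential equations for Dirichlet processes, \emph{Probab. Theory Related Fields} 121 (2001).

\bibitem{BPSV} D. Becherer, N. Perkowski, Y. Sun and C. Villanueva Mariz, Viscosity solutions for singular HJB equations: BSDE representations and stochastic control, arXiv:2609.13828.

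\bibitem{CC} G. Cannizzaro and K. Chouk, Multidimensional SDEs with singular drift and universal construction of the polymer measure with white noise potential, \emph{Ann. Probab.} 46 (2018).

\bibitem{CHZ} Z. Chen, Z. Hao and X. Zhang, Well-posedness for SDEs with logarithmical critical distributional drifts, arXiv:2609.02022.

\bibitem{DD} F. Delarue and R. Diel, Rough paths and 1d SDE with a time dependent distributional drift: application to polymers, \emph{Probab. Theory Related Fields} 165 (2016).

\bibitem{FIR} F. Flandoli, E. Issoglio and F. Russo, Multidimensional stochastic differential equations with distributional drift, \emph{Trans. Amer. Math. Soc.} 369 (2017).

\bibitem{GG} L. Galeati and M. Gerencs\'er, Solution theory of fractional SDEs in complete subcritical regimes, \emph{Forum Math. Sigma} 13 (2025).

\bibitem{GO} L. Grafakos and S. Oh, The Kato-Ponce inequality, \emph{Comm. Partial Differential Equations} 39 (2014).

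\bibitem{GP} L. Gr\"afner and N. Perkowski, Weak well-posedness of energy solutions to singular SDEs with supercritical distributional drift, preprint, 2024.

\bibitem{HZ} Z. Hao and X. Zhang, SDEs with supercritical distributional drifts, arXiv:2312.11145.

\bibitem{HR} E. Hess-Childs and K. Rowan, Sharp pathwise nonuniqueness for additive SDEs, arXiv:2604.23883.

\bibitem{IJ} E. Issoglio and S. Jing, Forward-backward SDEs with distributional coefficients, \emph{Stochastic Process. Appl.} 130 (2020); arXiv:1605.01558.

\bibitem{IR} E. Issoglio and F. Russo, A Feynman-Kac result via Markov BSDEs with generalised drivers, \emph{Bernoulli} 26 (2020); arXiv:1805.02466.

\bibitem{K1} D. Kinzebulatov, Strong Feller processes with measure-valued drifts, arXiv:1508.05983.

\bibitem{K2} D. Kinzebulatov, Parabolic equations and SDEs with time-inhomogeneous Morrey drift, arXiv:2301.13805.

\bibitem{KS} D. Kinzebulatov and Yu.~A. Sem\"enov, Brownian motion with general drift, arXiv:1710.06729.

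\bibitem{KV} D. Kinzebulatov and R. Vafadar, SDEs with critical general distributional drifts: sharp solvability and blow-ups, arXiv:2506.09244.

\bibitem{KP} H. Kremp and N. Perkowski, Rough weak solutions for singular L\'evy SDEs, arXiv:2309.15460.

\bibitem{KuP} T.~G. Kurtz and P. Protter, Weak limit theorems for stochastic integrals and stochastic differential equations, \emph{Ann. Probab.} 19 (1991).

\bibitem{LR} H. L\"u and M. R\"ockner, Sharp non-uniqueness in law for stochastic differential equations on the whole space, arXiv:2510.08248.

\bibitem{LZ} D. Luo and G. Zhao, Strong solvability and its failure for critical SDEs, arXiv:2610.41128.

\bibitem{MV} V.~G. Maz'ya and I.~E. Verbitsky, The form boundedness criterion for the relativistic Schr\"odinger operator, \emph{Ann. Inst. Fourier} 54 (2004).

\bibitem{vN} J. von Neumann, Probabilistic logics and the synthesis of reliable organisms from unreliable components, in \emph{Automata Studies}, Princeton University Press, 1956.

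\bibitem{PP} E. Pardoux and S. Peng, Adapted solution of a backward stochastic differential equation, \emph{Systems Control Lett.} 14 (1990).

\bibitem{RZ} M. R\"ockner and G. Zhao, SDEs with critical time dependent drifts: weak solutions, arXiv:2012.04161.

\bibitem{St} R.~S. Strichartz, Multipliers on fractional Sobolev spaces, \emph{J. Math. Mech.} 16 (1967).

\bibitem{ZZ} X. Zhang and G. Zhao, Heat kernel and ergodicity of SDEs with distributional drifts, preprint, 2017.

\end{thebibliography}

\end{document}
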